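# Metastability of hard-core dynamics on arbitrary bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider hard-core dynamics on a finite connected bipartite graph. Particles disappear at rate $1$, and appear at rate $\lambda$ on the weak part and at rate $\bar\lambda=\lambda^{1+\alpha+o(1)}$ on the strong part. Den Hollander, Nardi and Taati determined the asymptotics, as $\lambda\to\infty$, of the crossover time between the two packed configurations, under hypotheses on an isoperimetric problem. We remove all these hypotheses. On every graph the order of the mean is given by a minimax formula. For every $\alpha$ outside an explicit discrete set of rationals, a critical gate exists, and the rescaled crossover time converges, with all moments, to the absorption time of a growth chain whose rates count the transitions in the gates. On transitive graphs the limit is exponential and the pre-factor is the inverse of the size of the gate. At the exceptional values of $\alpha$ the counting formula can fail, and we identify the limit through a finite linear system.

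*Keywords:* Hard-core model, metastability, attractive dynamics, critical gate, monotone paths.

*MSC2020:* 60K35; 60J27; 82C26.

## 1. Introduction and main results

### 1.1 Background

A system is *metastable* when it lingers away from equilibrium until a rare fluctuation carries it through a bottleneck. One then asks how long the crossover takes on average, what its law is, and which configurations form the bottleneck. The usual tools are the path-wise approach [15] and the potential-theoretic approach [6]. Both need detailed information about the energy landscape, which has to be supplied model by model.

For hard-core dynamics on a bipartite graph with a weak part $U$ and a strong part $V$, den Hollander, Nardi and Taati [8] answered the three questions under hypotheses on the subsets of $V$ that have the fewest neighbours for their size. They obtain the order of the mean and an exponential law when $V$ is large enough (their H0) and every site of $V$ starts a long nested sequence of such optimal sets (H2). They obtain the pre-factor and a critical gate when, in addition, the critical size is unique (H3) and the optimal sets near that size are organised in a prescribed way (H4).

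In the present paper we answer the three questions for *every* connected bipartite graph. The answers have to change form: without H2 the isoperimetric formula for the mean is false even on transitive graphs, and in general the limit law can be that of last-passage percolation on any finite connected poset. Our main finding is that, for all but a discrete set of values of the imbalance, the crossover is always a sequence of irreversible nucleations. Each one crosses a single gate, at a rate equal to the number of transitions in that gate, and leads to a configuration determined by the transition used. Evaluating the resulting counts on a particular family of graphs remains a combinatorial task.

Earlier work on balanced rates concerns specific lattices [1, 14]. The extension of [8] to time-varying rates [5] keeps isoperimetric conditions. Arbitrary bipartite graphs are treated in [4] for a queue-based model, in a regime where the sites of $V$ activate one by one according to a greedy algorithm. General theory [2, 10] reduces a reversible chain to a limit chain whose rates are given by capacities. Theorem 1.6 below is a statement of that kind, whereas Theorems 1.3–1.5 compute the limit.

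Several ideas are borrowed. Montanari and Saberi [13] used submodularity, monotone paths and monotone cuts to find the exponential order of the hitting time for the Ising model on any graph, and Theorem 1.1 is the hard-core counterpart of their result. Related uncrossing arguments occur in graph searching [3] and in reconfiguration [12]. Joining a reference path to a configuration in order to exclude traps comes from [6, Section 17.3.1] and [8, Section 5.3]. Identifying a limit chain through its resolvent is the method of [11].

Section 1.2 introduces the model and Section 1.3 states the results. Section 2 collects the probabilistic tools and Section 3 the combinatorial ones. The theorems are proved in Section 4, and Section 5 contains examples. The proofs of the statements in Section 3 are gathered in Appendix A.

### 1.2 Model

Let $G=(U,V,E)$ be a finite connected bipartite graph with at least one edge, and let $N(A)$ be the set of neighbours of $A$. A *configuration* is an independent set $x$. We write $x_U=x\cap U$ and $x_V=x\cap V$, and $\mathcal X$ for the set of configurations.

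In the continuous-time chain $X(t)$, each particle disappears at rate $1$. An empty site with no occupied neighbour receives a particle at rate $\lambda$ if it lies in $U$, and at rate $\bar\lambda$ if it lies in $V$. Put $u=U$ and $v=V$, and let $T_x$ be the hitting time of $x$. Asymptotic statements refer to the regime
$$\lambda\to\infty,\qquad \bar\lambda=\lambda^{1+\alpha+o(1)},\qquad \alpha>0. \tag{1.1}$$
We do not assume that $\alpha<1$, nor that $v$ is the most likely configuration.

The reversible weight and the energy are
$$w(x)=\lambda^{|x_U|}\bar\lambda^{|x_V|},\qquad H(x)=-|x_U|-(1+\alpha)|x_V|.$$
A transition between configurations $x,y$ that differ at one site has *conductance* $c(x,y)=w(x\cup y)$ and *height* $H(x,y)=\min\{H(x),H(y)\}$. Thus $c(x,y)=\lambda^{-H(x,y)+o(1)}$. For a set $\mathcal Q$ of transitions, $c(\mathcal Q)$ is the sum of their conductances.

Write $x\sqsubseteq y$ when $x_U\supseteq y_U$ and $x_V\subseteq y_V$, and $[x,y]$ for the corresponding interval. The least configuration is $u$ and the greatest is $v$. A *step* is a transition $e=(x,y)$ with $x\sqsubset y$. It either removes a particle from $U$ or adds one to $V$. A *monotone path* is a sequence of consecutive steps, and its height is the largest height of its steps ($-\infty$ if there are none).

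### 1.3 Five metastability theorems

A *numbering from* $A\subsetneq V$ is a chain $A=A_0\subset A_1\subset\dots\subset A_n=V$ that adds one site at a time. Define
$$\tau=\max_{A\subsetneq V}\ \min_{\text{numberings from }A}\ \max_{1\le k\le n}\ \frac{\lambda^{|N(A_k)\setminus N(A)|-1}}{\bar\lambda^{\,k-1}}. \tag{1.2}$$

**Theorem 1.1 (Mean crossover time: order of magnitude).** *Let $L=|U|+|V|$ and $C=L2^L$. For all $\bar\lambda>\lambda>1$,*
$$C^{-1}\tau\le \mathbb E_u[T_v]\le C\tau .$$

The finer results need some definitions. For $x\ne v$, let $\Phi(x)$ be the least height of a monotone path from $x$ to $v$. A monotone path from $x$ to $v$ that attains it is *optimal*. Put
$$D(x)=\Phi(x)-H(x),\qquad \Gamma=\max_{x\neq v}D(x),\qquad \mu(x)=\min_{a\sqsubseteq x}H(a).$$
We shall see that $\tau=\lambda^{\Gamma+o(1)}$.

- A configuration $x\neq v$ is *deep* if $D(x)=\Gamma$.
- A configuration $x$ is *settled* if $H(x)=\mu(x)$.
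- The *gate* $\mathcal Q(x)$ is the set of steps that are the only highest step of some optimal path from $x$.
- We call $x$ *gated* if every optimal path from $x$ contains a step of $\mathcal Q(x)$.
- The exponent $\alpha$ is *resonant* if $q\alpha\in\mathbb Z$ for some integer $1\le q\le|V|$.

Every bounded interval contains only finitely many resonant values.

**Proposition 1.2 (Existence of gates and closures).** *Let $\alpha$ be non-resonant.*

*(a) The configuration $u$ and all deep configurations are gated.*

*(b) Let $y=u$, or let $(x,y)\in\mathcal Q(m)$ for a settled deep $m$. Among the configurations $z\sqsupseteq y$ that are deep or equal to $v$ there is a least one, denoted by $\langle y\rangle$. It is settled or equal to $v$.*

The *growth chain* $Y$ lives on the settled deep configurations together with $v$. It starts at $\langle u\rangle\ne v$ and is absorbed at $v$. From $m\ne v$ it jumps to $\langle y\rangle$ at rate $1$ for each step $(x,y)\in\mathcal Q(m)$. It does not depend on $\lambda$, and every jump goes strictly upwards. Let $\zeta$ be its absorption time. The mean $\kappa(m)$ of $\zeta$ from $m$ is the rational number given by
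$$\kappa(v)=0,\qquad \kappa(m)=\frac1{|\mathcal Q(m)|}\Big(1+\sum_{(x,y)\in\mathcal Q(m)}\kappa(\langle y\rangle)\Big).$$

**Theorem 1.3 (Limit law and sharp asymptotics).** *Let $\alpha$ be non-resonant, and start the process at $u$.*

*(i) For every $t>0$, $X(\min\{t\tau,T_v\})$ converges in distribution to $Y(t)$.*

*(ii) $T_v/\tau$ converges to $\zeta$ in distribution and with all moments. In particular,*
$$\mathbb E_u[T_v]=\kappa(\langle u\rangle)\,\tau\,[1+o(1)].$$

*(iii) $\zeta$ is exponential if and only if $Y$ jumps to $v$ at the same rate from all the states other than $v$ that it can visit.*

**Theorem 1.4 (Critical gate).** *Let $m\neq v$ be gated, and suppose that $m$ is the only minimiser of $H$ on $[u,m]$. Start the process at $m$. With probability tending to $1$, it makes exactly one step from $\mathcal Q(m)$ before $T_v$. This step equals $e$ with probability $c(e)/c(\mathcal Q(m))+o(1)$.*

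*For non-resonant $\alpha$ this applies to $u$ and to every settled deep $m$, and the limiting choice of $e$ is uniform.*

On symmetric graphs the theorems of [8] survive in their original form.

**Theorem 1.5 (Transitive graphs).** *Let $\alpha>0$ be arbitrary. Suppose that the automorphisms of $G$ preserving $V$ act transitively on $V$ or, more generally, that $u$ is the only deep configuration.*

*(i) For large $\lambda$ the maximum in (1.2) is attained at $A=\varnothing$. Under $\mathbb P_u$, the ratio $T_v/\mathbb E_u[T_v]$ converges in distribution to an exponential variable with mean $1$.*

*(ii) If $u$ is gated, then $\mathbb E_u[T_v]=[1+o(1)]\,w(u)/c(\mathcal Q(u))$. In particular, for every non-resonant $\alpha$,*
$$\mathbb E_u[T_v]=\frac{\tau}{|\mathcal Q(u)|}\,[1+o(1)].$$

Lemma 3.2 describes $\mathcal Q(u)$ in terms of numberings. Lemma 3.6 shows that $u$ is also the only deep configuration under H0 and H2.

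It remains to treat resonant $\alpha$ on general graphs. Along a subsequence, $\bar\lambda/\lambda^{1+\alpha}$ has a limit $\theta\in[0,\infty]$. If $\theta=0$ or $\theta=\infty$, then Theorems 1.3 and 1.4 hold with $\alpha$ replaced in all definitions by a slightly smaller, respectively larger, non-resonant number (see Section 4.5). For the other values of $\theta$, call $W\subset\mathcal X$ a *valley at level $h$* if it is a connected component, not containing $v$, of the graph formed by the transitions of height less than $h$.

**Theorem 1.6 (Resonance).** *Suppose that $\bar\lambda/\lambda^{1+\alpha}\to\theta\in(0,\infty)$. For each $s>0$ there is exactly one function $g_s$ on $\mathcal X$ with $g_s(v)=1$ that, for every $h$ and every valley $W$ at level $h$, is constant on $W$ and satisfies*
$$\sum_{\substack{x\in W,\ y\notin W\\ H(x,y)=h}}\theta^{|(x\cup y)_V|}\,[g_s(y)-g_s(x)]=s\sum_{\substack{x\in W\\ H(x)=h-\Gamma}}\theta^{|x_V|}g_s(x). \tag{1.3}$$
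*Under $\mathbb P_u$, $T_v/\lambda^\Gamma$ converges, in distribution and with all moments, to the law with Laplace transform $s\mapsto g_s(u)$.*

Example 5.3 shows that the non-resonance condition cannot be dropped from Theorem 1.3.

## 2. Attractive reversible dynamics

### 2.1 Ordering

The map $x\mapsto x\triangle u$ turns $\sqsubseteq$ into inclusion, and its image is closed under unions and intersections. Hence $\mathcal X$ is a lattice, and
$$H(x\vee y)+H(x\wedge y)=H(x)+H(y). \tag{2.1}$$
Running two copies of the process with the same birth and death clocks preserves $\sqsubseteq$ (see [8, Section 5.1]). Since $v$ is the greatest configuration, the same is true for the process stopped at $T_v$. In particular, $T_v$ is stochastically decreasing in the initial configuration.

For non-resonant $\alpha$, two configurations of equal energy have the same numbers of particles on $U$ and on $V$. Therefore
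$$x\sqsubset y\ \Longrightarrow\ H(x)\ne H(y)\qquad\text{for non-resonant }\alpha. \tag{2.2}$$

### 2.2 Flux through down-sets

Let $\mathcal L$ be the generator. By reversibility, for every $S\subseteq\mathcal X$ and every function $g$,
$$\sum_{x\in S,\ y\notin S}c(x,y)\,[g(y)-g(x)]=\sum_{x\in S}w(x)\,\mathcal Lg(x). \tag{2.3}$$
If $S$ is a down-set, then all transitions leaving $S$ are steps, and we denote their set by $\partial S$. If moreover $g$ is increasing, then every term on the left of (2.3) is non-negative. Taking $S=[u,x]$, we find that for every increasing $g$ and every step $e=(x,y)$,
$$0\le c(e)\,[g(y)-g(x)]\le\sum_{a\sqsubseteq x}w(a)\,\mathcal Lg(a). \tag{2.4}$$

### 2.3 Capacities

Let $\operatorname{cap}(m,v)$ be the effective conductance between $m$ and $v$. We use three standard facts [6, Chapter 7].

- It is at most the total conductance of any cut separating $m$ from $v$.
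- Its inverse is at most the energy $\sum_e I(e)^2/c(e)$ of any unit flow $I$ from $m$ to $v$.
- The expected time spent at $a$ before $T_v$, starting from $m$, is
$$\mathcal G(m,a)=\frac{w(a)\,\mathbb P_a(T_m<T_v)}{\operatorname{cap}(m,v)}. \tag{2.5}$$

## 3. Monotone paths

The lemmas in this section are combinatorial, and are proved in Appendix A. We often use the following consequence of the definition of $\Gamma$.

> **(E)** If a monotone path from $x\neq v$ has height less than $H(x)+\Gamma$, and ends at $v$ or at a configuration of lower energy than $x$, then $x$ is not deep.

Indeed, such a path can be continued by an optimal path from its endpoint.

### 3.1 Folding

Let $e=(x,y)$ be a step and let $z\in\mathcal X$. Exactly one of the pairs $e\vee z=(x\vee z,y\vee z)$ and $e\wedge z=(x\wedge z,y\wedge z)$ is a step. It acts on the same site as $e$, and the other pair has equal entries. Since $H(e)-H(x)$ depends only on that site, (2.1) gives, in the respective cases,
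$$H(e\vee z)=H(e)+H(z)-H(x\wedge z),\qquad H(e\wedge z)=H(e)+H(z)-H(x\vee z). \tag{3.1}$$
After deleting repetitions, a monotone path $\omega$ thus yields monotone paths $\omega\vee z$ and $\omega\wedge z$.

**Lemma 3.1 (Folding).** *Let $\omega$ be a monotone path from $a$ to $b$.*

*(a) If $z\in[a,b]$ minimises $H$ on $[z,b]$, then $\omega\wedge z$ leads from $a$ to $z$ and is no higher than $\omega$. If $z$ is the only minimiser on $[z,b]$, then each step $e\wedge z$ either equals $e$ or is strictly lower than $e$.*

*(b) If $z\sqsupseteq a$, then $\omega\vee z$ leads from $z$ to $b\vee z$. Its height exceeds that of $\omega$ by at most $H(z)-\min_{[a,z]}H$.*

### 3.2 Paths and numberings

For $A\subseteq V$, put
$$x^A=A\cup(U\setminus N(A)),\qquad f(A)=|N(A)|-(1+\alpha)|A|=H(x^A)-H(u).$$
The *cost* of a numbering from $A$ is $\max_{k\ge1}[f(A_k)-f(A)+\alpha]$, and $\Gamma(A)$ denotes the least cost. Call $(P,B)$ a *critical pair* if $(P,B)=(A_{k-1},A_k)$ for a numbering from $\varnothing$ of least cost whose cost is attained only at $k$.

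**Lemma 3.2 (Barriers and gates via numberings).**

*(a) $D(x^A)\le\Gamma(A)$, with equality if $\Gamma(A)\ge0$. In particular, $D(u)=\Gamma(\varnothing)\ge0$.*

*(b) There is a settled deep configuration, and $\Gamma=\max_{A\subsetneq V}\Gamma(A)$.*

*(c) $\mathcal Q(u)$ consists of the steps $(y\cup\{i\},y)$ with $y=P\cup(U\setminus N(B))$, where $(P,B)$ is a critical pair and $i\in N(B)\setminus N(P)$. If every numbering from $\varnothing$ of least cost contains a critical pair, then $u$ is gated.*

By (b), $\tau=\lambda^\Gamma$ when $\bar\lambda=\lambda^{1+\alpha}$, and $\tau=\lambda^{\Gamma+o(1)}$ under (1.1).

### 3.3 Advancing and cutting

**Lemma 3.3 (Next settled configuration).** *Let $m\ne v$ be settled, and let $\omega$ be an optimal path from $m$. There is a monotone path $\omega'$ from $m$ to some $z\sqsupset m$ such that:*

*(i) either $z=v$, or $z$ is settled and $H(z)<H(m)$;*

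*(ii) every step $(x,y)$ of $\omega'$ has $\mu(x)=H(m)$;*

*(iii) every step of $\omega'$ is a step of $\omega$ or has height less than $\Phi(m)$.*

The next lemma is the key to the pre-factor. It says that the gate is the dominant part of the boundary of a down-set, so that non-monotone trajectories cannot change the leading order.

**Lemma 3.4 (Monotone cut).** *Let $m\ne v$ be settled, and put $h=\Phi(m)$.*

*(a) There is a down-set $S$ with $m\in S$ and $v\notin S$ such that all steps in $\partial S$ have height at least $h$.*

*(b) If $m$ is gated and is the only minimiser of $H$ on $[u,m]$, then $S$ can be chosen so that the steps of height $h$ in $\partial S$ are exactly those of $\mathcal Q(m)$.*

*(c) If in addition $\alpha$ is non-resonant and $m$ is deep, then this $S$ satisfies $H(a)>H(m)$ for all $a\in S\setminus\{m\}$.*

### 3.4 Easy steps

A step $e=(x,y)$ is *easy* if $H(e)<\mu(x)+\Gamma$. We write $a\leadsto b$ if there is a monotone path from $a$ to $b$, possibly empty, all of whose steps are easy.

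**Lemma 3.5 (Growth between gates).** *Let $\alpha$ be non-resonant. Then $u\leadsto\langle u\rangle$. If $m$ is settled and deep, and $e=(x,y)\in\mathcal Q(m)$, then $m\leadsto x$ and $y\leadsto\langle y\rangle$. Moreover, $c(e)=w(m)/\tau$ for all large $\lambda$.*

### 3.5 Absence of traps

**Lemma 3.6 (A single deep configuration).** *For any $\alpha>0$, each of the following conditions implies that $u$ is the only deep configuration.*

*(a) The automorphisms of $G$ preserving $V$ act transitively on $V$.*

*(b) For each $j\in V$ there is a chain $\{j\}=A_1\subset\dots\subset A_k$ with $f(A_k)\le0$, in which $|A_l|=l$ and $A_l$ minimises $f$ among the sets of size $l$.*

Condition (b) follows from H0 and H2 of [8].

## 4. Proof of the five metastability theorems

### 4.1 Order of magnitude

*Proof of Theorem 1.1.* Define $\alpha$ by $\bar\lambda=\lambda^{1+\alpha}$, so that $w=\lambda^{-H}$ and $\tau=\lambda^\Gamma$. The function $\psi(x)=\mathbb E_x[T_v]$ is decreasing and satisfies $\mathcal L\psi=-1$ away from $v$.

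Apply Lemma 3.3 repeatedly, starting from $u$. This gives a monotone path from $u$ to $v$ whose steps $e=(x,y)$ all satisfy $H(e)\le\mu(x)+\Gamma$. By (2.4) with $g=-\psi$, each of them has
$$\psi(x)-\psi(y)\le 2^L\lambda^{H(e)-\mu(x)}\le2^L\tau .$$
The path has $L$ steps, which proves the upper bound.

For the lower bound, let $m$ be settled and deep, and take $S$ from Lemma 3.4(a). By (2.3),
$$w(m)\le\sum_{a\in S}w(a)=\sum_{(x,y)\in\partial S}c(x,y)[\psi(x)-\psi(y)]\le L2^L\lambda^{-\Phi(m)}\psi(u).$$
Since $w(m)\lambda^{\Phi(m)}=\tau$, the claim follows. ∎

As $\psi(x)\le C\tau$ for all $x$, Markov's inequality and the Markov property give
$$\mathbb P_x(T_v>2Ck\tau)\le2^{-k},\qquad k\in\mathbb N. \tag{4.1}$$

### 4.2 Limit law

*Proof of Theorem 1.3.* Fix $s>0$ and an increasing function $\phi:\mathcal X\to[0,1]$, and put
$$g_\lambda(x)=\int_0^\infty se^{-st}\,\mathbb E_x\big[\phi\big(X(\min\{t\tau,T_v\})\big)\big]\,dt .$$
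This function is increasing and takes values in $[0,1]$. It satisfies $g_\lambda(v)=\phi(v)$, and $\mathcal Lg_\lambda=\frac s\tau(g_\lambda-\phi)$ away from $v$. Let $g$ be a subsequential limit of $g_\lambda$.

If $e=(x,y)$ is easy, then (2.4) gives
$$0\le g_\lambda(y)-g_\lambda(x)\le s\sum_{a\sqsubseteq x}\frac{w(a)}{\tau\,c(e)}\longrightarrow0 .$$
Hence $a\leadsto b$ implies $g(a)=g(b)$.

Let $m$ be settled and deep. By Proposition 1.2(a) and (2.2), all parts of Lemma 3.4 apply. Write (2.3) for that set $S$ and multiply by $\tau/w(m)$. By Lemma 3.5, each step of $\mathcal Q(m)$ gets coefficient $1$. The other steps of $\partial S$ are higher, so their coefficients tend to $0$. On the right-hand side only $m$ survives, by Lemma 3.4(c). Thus
$$\sum_{(x,y)\in\mathcal Q(m)}[g(y)-g(x)]=s\,[g(m)-\phi(m)].$$
By Lemma 3.5 this becomes
$$\sum_{(x,y)\in\mathcal Q(m)}[g(\langle y\rangle)-g(m)]=s\,[g(m)-\phi(m)],$$
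and also $g(u)=g(\langle u\rangle)$.

This is the resolvent equation of $Y$. It determines $g(m)$ from the values of $g$ at higher states, so the limit does not depend on the subsequence:
$$g_\lambda(m)\to\int_0^\infty se^{-st}\,\mathbb E_m[\phi(Y(t))]\,dt,\qquad g_\lambda(u)-g_\lambda(\langle u\rangle)\to0. \tag{4.2}$$

(i) Because $u$ is the least configuration, $t\mapsto\mathbb E_u[\phi(X(\min\{t\tau,T_v\}))]$ is non-decreasing. By (4.2), its Laplace transform converges to that of the continuous function $t\mapsto\mathbb E[\phi(Y(t))]$. The continuity theorem gives convergence at every $t>0$. Increasing functions span all functions on $\mathcal X$, which proves (i).

(ii) For $\phi=1_{\{v\}}$ we have $g_\lambda(x)=\mathbb E_x[e^{-sT_v/\tau}]$. So (4.2) gives convergence in distribution, from $u$ and from every settled deep $m$. The moments converge by (4.1).

(iii) If the rate of jumping to $v$ is constant, then $\zeta$ is exponential. Conversely, let $\zeta$ be exponential with rate $r$. Passing to the limit in the stochastic monotonicity of $T_v$, we get $\mathbb P_m(\zeta>t)\le e^{-rt}$ for every state $m$ of $Y$. On the other hand,
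$$e^{-r(1+t)}=\sum_{m\ne v}\mathbb P(Y(1)=m)\,\mathbb P_m(\zeta>t),\qquad \sum_{m\ne v}\mathbb P(Y(1)=m)=e^{-r}.$$
Hence $\mathbb P_m(\zeta>t)=e^{-rt}$ for every $m\ne v$ that $Y$ can visit. Differentiating at $t=0$ shows that $Y$ jumps from $m$ to $v$ at rate $r$. ∎

### 4.3 Critical gate

*Proof of Theorem 1.4.* Write $\mathcal Q=\mathcal Q(m)$, and take $S$ from Lemma 3.4(b). Then
$$\operatorname{cap}(m,v)\le c(\partial S)=c(\mathcal Q)[1+o(1)].$$
For each $e\in\mathcal Q$, choose an optimal path whose only highest step is $e$, and send the amount $c(e)/c(\mathcal Q)$ along it. The steps of $\mathcal Q$ contribute exactly $1/c(\mathcal Q)$ to the energy of this unit flow. All other steps used are lower, and contribute $o(1/c(\mathcal Q))$. Therefore
$$\operatorname{cap}(m,v)=c(\mathcal Q)[1+o(1)]. \tag{4.3}$$

By (2.5), the expected number of jumps along $e=(a,b)\in\partial S$ before $T_v$ is
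$$\mathcal G(m,a)\,\frac{c(e)}{w(a)}\le\frac{c(e)}{\operatorname{cap}(m,v)}.$$
These bounds sum to $1+o(1)$ over $\partial S$, and the process leaves $S$ at least once. So, with probability tending to $1$, it leaves $S$ exactly once. The probabilities of first leaving through the various $e\in\partial S$ obey the same bounds and sum to $1$. Hence each of them equals its bound up to $o(1)$, which proves the first statement.

For non-resonant $\alpha$, the hypotheses follow from Proposition 1.2(a) and (2.2), and steps of equal height have equal conductance. ∎

### 4.4 Transitive graphs

*Proof of Theorem 1.5.* By Lemma 3.6 we may assume that $u$ is the only deep configuration. Lemma 3.2 then gives $\Gamma(A)<\Gamma(\varnothing)$ for $A\ne\varnothing$, which proves the first claim of (i).

For $x\ne u,v$, a unit flow along an optimal path from $x$ shows that
$$\mathcal G(u,x)\le\mathcal G(x,x)=\frac{w(x)}{\operatorname{cap}(x,v)}\le\lambda^{D(x)+o(1)}.$$
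This is $o(\mathbb E_u[T_v])$, by Theorem 1.1 and $D(x)<\Gamma$. The total time spent at $u$ before $T_v$ is a geometric sum of independent, identically distributed exponential variables. It is therefore exactly exponential, with mean $w(u)/\operatorname{cap}(u,v)$. This proves the exponential law, and shows that
$$\mathbb E_u[T_v]=[1+o(1)]\,\frac{w(u)}{\operatorname{cap}(u,v)}.$$
Part (ii) now follows from (4.3), Proposition 1.2(a) and Lemma 3.5. ∎

### 4.5 Resonance

The proofs of Theorems 1.3 and 1.4, including Lemma 3.5, use (1.1) only through the following property: for integers $p,q$ with $|q|\le|V|$,
$$p<(1+\alpha)q\ \Longrightarrow\ \lambda^p/\bar\lambda^{\,q}\to0 .$$
If $\bar\lambda/\lambda^{1+\alpha}\to\infty$, this property persists when $\alpha$ is slightly increased. If $\bar\lambda/\lambda^{1+\alpha}\to0$, it persists when $\alpha$ is slightly decreased. This justifies the remark before Theorem 1.6.

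*Proof of Theorem 1.6.* Put $g_\lambda(x)=\mathbb E_x[\exp(-sT_v/\lambda^\Gamma)]$, so that $\mathcal Lg_\lambda=s\lambda^{-\Gamma}g_\lambda$ away from $v$. Let $W$ be a valley at level $h$. Every transition leaving $W$ has height at least $h$. Hence every $x\in W$ has $\Phi(x)\ge h$, and so $H(x)\ge h-\Gamma$. By (2.3), for each $S\subseteq W$,
$$\sum_{x\in S,\ y\in W\setminus S}c(x,y)[g_\lambda(y)-g_\lambda(x)]=O(\lambda^{-h}).$$
When $S$ is a sublevel set of $g_\lambda$ in $W$, all terms are non-negative. It follows that the increment of $g_\lambda$ tends to $0$ along every transition in $W$ of height less than $h$. So every subsequential limit of $g_\lambda$ is constant on $W$. Multiplying (2.3) for $S=W$ by $\lambda^h$ shows that the limit satisfies (1.3).

For uniqueness, let $d$ be the difference of two solutions, and suppose that $\max d>0$. Among all paths, monotone or not, from a maximiser of $d$ to $v$, choose one of least height $h$. Let $a$ be a maximiser on this path. By the choice of $h$, it lies in a valley $W$ at level $h$, and $d$ is constant on $W$. In (1.3) for $d$, each term on the left is non-positive and the right-hand side is non-negative. So every transition of height $h$ out of $W$ leads to a maximiser. The next configuration on the path is therefore a maximiser. By induction so is $v$, contradicting $d(v)=0$. Exchanging the two solutions gives $d=0$.

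Thus $g_\lambda\to g_s$. Since $\tau\asymp\lambda^\Gamma$, tightness and convergence of moments follow from (4.1). ∎

## 5. Examples

**Example 5.1 (Last-passage percolation).** Let $\mathcal P$ be a finite poset with connected Hasse diagram, let $r\ge1$, and let $\alpha$ be non-resonant. Represent each $p\in\mathcal P$ by a class of $r$ sites in $U$ and a class of $r$ sites in $V$. Join the $V$-class of $p$ completely to the $U$-classes of $p$ and of the elements covered by $p$.

From any $A$, complete the classes in the order of a linear extension. Each class brings at most $r$ new neighbours, and none if it meets $A$. Hence $\Gamma\le r-1$.

Now let $A\ne V$ be the union of the classes of an order ideal. Then $x^A$ is settled, because $|N(B)|\ge|B|$ for all $B\subseteq V$. Before a new site can be filled, at least $r$ particles must be removed. Exactly $r$ suffice only when the site belongs to a minimal element of the complement of the ideal. So $x^A$ is deep, $\tau=\lambda^{r-1}$, and the gate has $r$ steps for each such element. By (E), the closure of each of these steps fills the whole class.

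The growth chain therefore adds each available element of $\mathcal P$ at rate $r$. By Theorem 1.3, $rT_v/\lambda^{r-1}$ converges to the last-passage time of $\mathcal P$ with independent exponential weights of mean $1$. A totally ordered $\mathcal P$ with $r=1$ gives the odd path of [8, Section 4.2]. For a product of two chains of sizes $m$ and $n$, with $r=1$, the graph is a piece of the honeycomb lattice. By [9, Proposition 1.4], the limit is then distributed as the largest eigenvalue of $ZZ^*$, where $Z$ is an $m\times n$ matrix of independent standard complex Gaussians.

**Example 5.2 (A transitive graph without nested optimal sets).** Take the triangular prism, that is, two triangles joined by three rungs. Put two sites of $U$ on each triangle edge and three on each rung. Put two twin sites of $V$ at each vertex, adjacent to all sites on the incident edges. Then $|U|=21$ and $|V|=12$, and the graph is transitive on $V$. Let $\frac34<\alpha<1$, so that H0 holds, and put $\beta=2(1+\alpha)\in(\frac72,4)$. The neighbourhood of a set depends only on the prism vertices that it meets:

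| vertices met | one | rung | triangle edge | other pair | triangle | rung and a third vertex |
|---|---|---|---|---|---|---|
| neighbours | 7 | 11 | 12 | 14 | 15 | 16 |

A numbering whose first two vertices form a rung costs at least $15-2\beta>11-\beta$. Every other numbering costs at least $11-\beta$. Equality requires that it begins with two twins, followed by a site at a neighbouring vertex of the same triangle.

Filling one triangle and then the other, twins consecutively, gives the local maxima
$$6,\quad 11-\beta,\quad 14-2\beta,\quad 18-3\beta,\quad 20-4\beta,$$
of which the second is strictly the largest. By Lemma 3.2(c), $u$ is gated and $|\mathcal Q(u)|=6\cdot2\cdot5$. Theorem 1.5 gives an exponential law with
$$\mathbb E_u[T_v]=\frac1{60}\,\frac{\lambda^{11}}{\bar\lambda^{2}}\,[1+o(1)].$$
The isoperimetric formula of [8, Theorem 1.1] would give $\lambda^{14}/\bar\lambda^4$, which is smaller by a factor $\lambda^{2\alpha-1+o(1)}$.

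**Example 5.3 (Two gates in series).** Let $V=\{1,\dots,5\}$, with nested neighbourhoods of sizes $3,4,6,6,6$, and let $\bar\lambda\sim\theta\lambda^{3/2}$. Then $\Gamma=2$, and the increasing numbering attains its cost twice.

At level $H(u)+2$ there are two valleys with more than one point, containing $u$ and $x^{\{1,2\}}$ respectively. Three steps of this height join the first to the second. Two such steps join the second to the configuration $\{1,2\}$. From there $V$ is filled in time $o(1)$ with probability tending to $1$, so $g_s=1$ there. Every other transition of this height leads to a single-point valley attached to just one of the two.

If $a$ and $b$ are the values of $g_s$ on the two valleys, then (1.3) reads
$$3(b-a)=sa,\qquad 3(a-b)+2\theta^2(1-b)=0 .$$
The limit is exponential, and
$$\mathbb E_u[T_v]=\Big(\frac13+\frac1{2\theta^2}\Big)\lambda^2\,[1+o(1)].$$
So at resonance the pre-factor need not be rational, and gates can act in series.

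**Example 5.4 (Widom–Rowlinson on a torus).** The pre-factors in [8, Section 8.2] are conditional on a conjecture in [8, Section 7.2.1]. The uncrossing behind Lemma 3.1 also proves this conjecture, without using the classification of optimal planar sets obtained in [7].

Let $\Delta(B)$ be the size of the vertex boundary of $B\subset\mathbb Z^2$, and let $N^k(B)$ be the set of sites within distance $k$ of $B$. The conjecture concerns certain sequences $B_0,\dots,B_n$ with the following properties:

- consecutive sets differ in one site, and $|B_1|>|B_0|$;
- $\Delta(B_1)=\dots=\Delta(B_n)$, and every set with one site more than $B_n$ has a larger boundary;
- $B_0=N^k(S_0)$ and $B_n=N^{k+1}(S_n)$, where $S_n$ is one site, or two adjacent or diagonally adjacent sites.

It asserts that $B_0\subseteq B_1\subseteq B_n$ and $S_0\subseteq N^1(S_n)$.

The first inclusion is clear. Suppose that $i\ge1$, that $B_{i+1}\subseteq B_n$, and that $B_i=B_{i+1}\cup\{j\}$ with $j\notin B_n$. Submodularity of $\Delta$ gives
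$$\Delta(B_n\cup\{j\})-\Delta(B_n)\le\Delta(B_i)-\Delta(B_{i+1})=0,$$
a contradiction. Backward induction yields $B_1\subseteq B_n$.

Finally, $N^1(S_n)$ is an intersection of four lattice half-planes with normals $(\pm1,\pm1)$. Applying $N^k$ to a set raises the maximum of each of the four corresponding linear forms by exactly $k$. So $N^k(S_0)\subseteq N^k(N^1(S_n))$ implies $S_0\subseteq N^1(S_n)$.

## Appendix A. Proofs

### A.1 Folding

*Proof of Lemma 3.1.* (a) For a step $e=(x,y)$ of $\omega$ we have $x\vee z\in[z,b]$. So (3.1) gives $H(e\wedge z)\le H(e)$ whenever $e\wedge z$ is a step. If $z$ is the only minimiser and equality holds, then $y\vee z=x\vee z=z$, and hence $e\wedge z=e$.

(b) Here $x\wedge z\in[a,z]$, and the claim follows from (3.1). ∎

### A.2 Paths and numberings

*Proof of Lemma 3.2.* (a) A numbering from $A$ defines *standard paths* from $x^A$. In stage $k$, remove the particles on $N(A_k)\setminus N(A_{k-1})$ in any order, and then fill the new site. The last removal of stage $k$, if there is one, has height $H(u)+f(A_k)+\alpha$. The other steps of that stage are lower than this value. Hence $D(x^A)\le\Gamma(A)$.

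Conversely, a monotone path from $x^A$ to $v$ fills $V$ in some order, which defines a numbering, its *trace*. Suppose that the cost of the trace is non-negative and is attained at $k$. Then $N(A_k)\ne N(A_{k-1})$, since otherwise the $k$-th term would equal $-1$ (if $k=1$) or be smaller than the previous term. Let $e_k=(x,y)$ be the step that removes the last particle from $N(A_k)$. Then $x_V\subseteq A_{k-1}$ and $y_U\subseteq U\setminus N(A_k)$, so
$$H(e_k)=H(x)\ge H(u)+f(A_k)+\alpha, \tag{A.1}$$
with equality if and only if $y=A_{k-1}\cup(U\setminus N(A_k))$. This gives $D(x^A)\ge\Gamma(A)$ when $\Gamma(A)\ge0$. Finally, $\Gamma(\varnothing)\ge0$ because $f(\{j\})+\alpha=|N(j)|-1\ge0$.

(b) Let $x$ be deep, and let $m$ minimise $H$ on $[u,x]$. Then $m$ is settled. Lemma 3.1(b), applied with $z=x$ to an optimal path from $m$, gives $D(x)\le D(m)$. So $m$ is deep. No particle can be added to a settled configuration on $U$, so $m=x^A$ for some $A\ne V$. Hence $\Gamma\le\max_A\Gamma(A)$. The reverse inequality follows from (a), since this maximum is non-negative.

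(c) For a critical pair, take a standard path of the corresponding numbering that removes $i$ last in stage $k$. This path is optimal, and the stated step is its only highest step.

Conversely, the trace of an optimal path from $u$ has least cost, and equality holds in (A.1) for every $k$ at which the cost is attained. Distinct such $k$ give distinct highest steps $e_k$. So if the path has only one highest step, that step has the stated form. If the trace contains a critical pair at index $k$, then $e_k$ has the stated form and lies in $\mathcal Q(u)$, which proves the last claim. ∎

### A.3 Advancing and cutting

*Proof of Lemma 3.3.* If every configuration $b\ne v$ on $\omega$ has $\mu(b)=H(m)$, take $\omega'=\omega$. Otherwise, let $b$ be the first configuration on $\omega$ with $\mu(b)<H(m)$. Let $z$ be a $\sqsubseteq$-maximal minimiser of $H$ on $[u,b]$. Then $z$ is settled and $H(z)<H(m)$.

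Since $m$ is settled, (2.1) gives $H(z\vee m)\le H(z)$, so $z\sqsupseteq m$ by maximality. Let $\omega'$ be the meet with $z$ of the part of $\omega$ from $m$ to $b$. Each of its steps starts at some $x\wedge z\in[m,x]$, where $x$ precedes $b$ on $\omega$. This proves (ii). Lemma 3.1(a) proves (iii), because $z$ is the only minimiser on $[z,b]$. ∎

*Proof of Lemma 3.4.* For (a), let $\mathcal Q$ be the set of all steps of height $h$. For (b) and (c), let $\mathcal Q=\mathcal Q(m)$. In both cases every optimal path from $m$ meets $\mathcal Q$.

Call a step *allowed* if it has height at most $h$ and is not in $\mathcal Q$. Let $R$ be the set of configurations reachable from $m$ by allowed steps, and put
$$S=\{a:\ a\sqsubseteq x\text{ for some }x\in R\}.$$
Then $m\in R$ and $v\notin R$, so $v\notin S$.

For $a\in S$, choose $x\in R$ with $x\sqsupseteq a$, and let $a^*$ be a maximal minimiser of $H$ on $[a\vee m,x]$. Fold an allowed path from $m$ to $x$ with $a^*$. By Lemma 3.1(a), each step is kept or becomes strictly lower, so it remains allowed. Hence $a^*\in R$. Since $m$ is settled,
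$$H(a^*)\le H(a\vee m)=H(a)+H(m)-H(a\wedge m)\le H(a). \tag{A.2}$$

(a) Let $e=(a,b)\in\partial S$. Then $e\vee a^*$ is a step from $a^*\in R$ to a configuration outside $S$, so it is not allowed. By (3.1) and (A.2),
$$h\le H(e\vee a^*)=H(e)+H(a^*)-H(a)\le H(e). \tag{A.3}$$

(b) Suppose that $H(e)=h$. Then equality holds throughout (A.2) and (A.3). It follows that $a\wedge m=m$, that $a$ minimises $H$ on $[a,a^*]$, and that $e\vee a^*\in\mathcal Q(m)$. By the definition of the gate, $a^*$ is reached from $m$ by a monotone path of height less than $h$. Folding this path with $a$ shows that $a\in R$. As $b\notin R$, the step $e$ is not allowed, so $e\in\mathcal Q(m)$.

Conversely, let $e=(a,b)\in\mathcal Q(m)$. Then $a\in R$, and there is a monotone path $\sigma$ from $b$ to $v$ of height less than $h$. Suppose that $b\in S$. Since $b\sqsupseteq m$, the configuration $b^*$ minimises $H$ on $[b,b^*]$. By Lemma 3.1(b), $\sigma\vee b^*$ leads from $b^*\in R$ to $v$ below height $h$. This contradicts $v\notin R$. Hence $e\in\partial S$.

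(c) Let $a\in S$ with $H(a)\le H(m)$. If $a^*\ne m$, then (A.2) and (2.2) give $H(a^*)<H(m)$. Then $\Phi(a^*)\le H(a^*)+\Gamma<h$, which again puts $v$ in $R$. So $a^*=m$. This gives $a\sqsubseteq m$, and hence $a=m$. ∎

### A.4 Gates and closures

*Proof of Proposition 1.2 and Lemma 3.5.* Let $x$ be deep or equal to $u$, so that $D(x)\ge0$. Consider an optimal path from $x$. A step that adds a particle is never highest. Indeed, if it is the first step, its height is $H(x)-1-\alpha<\Phi(x)$, and otherwise it is lower than the preceding step by $\alpha$ or $1+\alpha$. The height of a removal is the energy of its starting configuration, and by (2.2) these energies are distinct along the path. So every optimal path has exactly one highest step. This proves Proposition 1.2(a).

Next, let $m\neq v$ be settled but not deep. Then all steps of the path in Lemma 3.3 are easy, by (ii) and (iii). Iterating, we see that every settled $m$ satisfies $m\leadsto z$ for some $z$ that is either $v$, or settled and deep. This applies in particular to $m=u$.

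Now let $m$ be settled and deep, and let $e=(x,y)\in\mathcal Q(m)$. Apply Lemma 3.3 to an optimal path whose only highest step is $e$. By (i) and (E), the path $\omega'$ has height at least $\Phi(m)$. By (iii), it contains $e$, and all its other steps are lower. By (ii), these other steps are easy. Hence $m\leadsto x$. Continuing from the end of $\omega'$ as in the previous paragraph, we get $y\leadsto z$ for some $z$ that is either $v$, or settled and deep.

In both cases, that is, for $y=u$ or $y$ the end of a gate step, it remains to show that $z\sqsubseteq M$ for every deep $M\sqsupseteq y$. Let $\sigma$ be a path of easy steps from $y$ to $z$. By (3.1), a step $e'$ of $\sigma$ starting at $a$ gives a step of $\sigma\vee M$, if any, of height
$$H(e')+H(M)-H(a\wedge M)\le H(e')+H(M)-\mu(a)<H(M)+\Gamma .$$
The path $\sigma\vee M$ leads from $M$ to $z\vee M$. By (E), we have $z\ne v$ and $H(z\vee M)\ge H(M)$. By (2.1), the latter means $H(z\wedge M)\le H(z)$. Since $z$ is settled, (2.2) forces $z\wedge M=z$. Thus $z=\langle y\rangle$.

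Finally, $w(m)/c(e)$ has the form $\lambda^p/\bar\lambda^{\,q}$ with $0\le q\le|V|$ and $p-(1+\alpha)q=\Gamma$. By (1.2) and Lemma 3.2(b), so does $\tau$ for large $\lambda$. For non-resonant $\alpha$ there is only one such pair $(p,q)$. ∎

### A.5 Absence of traps

*Proof of Lemma 3.6.* Call a monotone path from $u$ to $K\ne u$ *primitive* if it has height at most $H(u)+\Gamma$ and satisfies:

- **(P1)** $H(a)>H(u)$ whenever $u\sqsubset a\sqsubseteq b$ for a configuration $b\ne K$ on the path;
- **(P2)** either $K=v$, or $H(K)\le H(u)$ and $H(a)>H(K)$ whenever $u\sqsubset a\sqsubset K$.

We claim that for every edge $ij$, with $i\in U$ and $j\in V$, there is a primitive path that starts by removing the particle at $i$ and has $j\in K$.

Under (a), consider the configurations $z\ne u$ that satisfy $z=v$ or $H(z)\le H(u)$, and that can be reached from $u$ by a monotone path of height at most $H(u)+\Gamma$. The configuration $v$ is one of them. Let $K$ be a minimal one. Every such path to $K$ is primitive. Indeed, if (P1) fails at $b$, let $z$ minimise $H$ on $[u,b]\setminus\{u\}$. If (P2) fails, let $z$ minimise $H$ on $[u,K]\setminus\{u,K\}$. In either case, Lemma 3.1(a) shows that $z\sqsubset K$ is also a candidate, a contradiction.

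Such a path fills at least one site of $V$. Before filling its first site $j$, it removes a set of particles containing $N(j)$, and the order of these removals does not affect its height. Reordering them and applying an automorphism proves the claim.

Under (b), stop the chain at the first $k$ with $f(A_k)\le0$, and take a standard path to $K=x^{A_k}$ that starts at $i$. Its height is at most $H(u)+\Gamma(\varnothing)$, because every numbering from $\varnothing$ passes through all sizes. Every $a$ with $u\sqsubset a\sqsubset K$ has $|a_V|<k$, and therefore $H(a)>H(u)$. So the path is primitive.

Now let $x\ne u,v$. Since $G$ is connected, some edge $ij$ has exactly one endpoint in $x\triangle u$. As $x$ is independent, this endpoint is $i\in U$, so both $i$ and $j$ are empty in $x$. Let $\omega$ be a primitive path for this edge.

The first step of $\omega$ disappears in $\omega\vee x$. Every later step starts at some $b\ne K$ with $b\wedge x\ne u$, so $H(b\wedge x)>H(u)$ by (P1). By (3.1), $\omega\vee x$ has height less than $H(x)+\Gamma$. It ends at $K\vee x$. If $K\ne v$, then $u\sqsubset K\wedge x\sqsubset K$, because $i$ is empty in both $K$ and $x$, while $j\in K\setminus x$. Then (P2) and (2.1) give $H(K\vee x)<H(x)$. In either case (E) shows that $x$ is not deep. ∎
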